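\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\title{Embedding induced bounded degree trees in pseudo-random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $(n,d,\lambda)$-graph in which $n/d$ and $d/\lambda$ are large in terms of $\Delta$ and $\e$ contains, as an induced subgraph, every tree of maximum degree at most $\Delta$ on $(1-\e)\frac nd\log\frac d\lambda$ vertices. This is best possible up to an absolute constant factor, and extends to all bounded degree trees a bound whose order of magnitude was recently established for paths. We also find induced cycles of every length between $2\log_2(n/d)$ and the same bound.
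\end{abstract}

\section{Introduction}
In this paper we determine, up to an absolute constant factor, how large a bounded degree tree must appear as an \emph{induced} subgraph of a regular graph with a large spectral gap.

An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ satisfy $|\lambda_i|\le\lambda$ for $i\ge2$. Trees that need not be induced are well studied in such graphs. Friedman and Pippenger \cite{FP} showed that expanders contain all small trees of bounded degree. Alon, Krivelevich and Sudakov \cite{AKS} applied their theorem repeatedly, and embedded all bounded degree trees on $(1-\e)n$ vertices when $d/\lambda$ is a large constant.

The study of induced trees and cycles in random graphs goes back to Erd\H{o}s and Palka \cite{EP} and to Frieze and Jackson \cite{FJ}. Dragani\'c, Glock and Krivelevich \cite{DGK} showed that a longest induced cycle in $G(n,d/n)$ typically has length $(2+o_d(1))\frac nd\log d$. For $(n,d,\lambda)$-graphs, Dragani\'c and Keevash \cite{DK} found an induced path of length $\Omega(n/d)$ when $\lambda$ is at most a small multiple of $d^{3/4}$. Diskin, Krivelevich, Markbreit and Zhukovskii \cite{DKMZ} found an induced cycle of this order assuming only that $d/\lambda$ is large. Very recently Diskin, Lichev, Krivelevich and Markbreit \cite{DLKM} improved the length to $c\frac nd\log\frac d\lambda$ for some constant $c>0$, even in almost regular graphs. This is the order of the known lower bound for the independence number \cite{AKS99}.

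Much less is known about trees that branch. Fox, Nenadov and Pham \cite{FNP} treat trees of fixed size. Gir\~ao and Hurley \cite{GH} proved an induced version of the Friedman--Pippenger theorem, and deduced that for large $d$ the graph $G(n,d/n)$ typically contains induced copies of all bounded degree trees on $\Omega(n/(d\log^2d))$ vertices. Their theorem requires all small subgraphs of the host to have average degree at most $12/5$. A spectral gap does not give this. For example, replacing every vertex by many independent twins preserves $d/\lambda$ and puts every edge in a large complete bipartite graph. These results leave open the question whether a large spectral gap forces all induced bounded degree trees of order $\frac nd\log\frac d\lambda$, or even of order $n/d$. Our first theorem answers it. Put
$$
\kappa=\frac{\log(d/\lambda)}{-\log(1-d/n)},
$$
so that $\kappa=(1+o(1))\frac nd\log\frac d\lambda$ when $d=o(n)$.

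\begin{theorem}\label{forests}
For every $\Delta\ge2$ and $0<\e<1/2$ there is a constant $C$ such that the following holds. If $G$ is an $(n,d,\lambda)$-graph with $d\le(1-\e)n$ and $d/\lambda\ge C$, then every forest of maximum degree at most $\Delta$ on at most $(1-\e)\kappa$ vertices is an induced subgraph of $G$.
\end{theorem}

The factor $1-\e$ cannot be replaced by a constant larger than $4$. Indeed, for large fixed $d$ a random $d$-regular graph typically has $\lambda\le2\sqrt d$ \cite{Fr} and independence number at most $2\frac nd\log d$ \cite{Bo}. Since forests are bipartite, the same example shows that the order of magnitude is correct whatever the shape of the forest.

For cycles in regular graphs we obtain the bound of \cite{DLKM} with leading constant $1-\e$, and we can prescribe the length.

\begin{theorem}\label{cycles}
For every $0<\e<1/2$ there is a constant $C$ such that every $(n,d,\lambda)$-graph with $d\le(1-\e)n$ and $d/\lambda\ge C$ contains an induced cycle of each length $\ell$ with
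$$\max\{3,\,2\log_2(n/d)\}\le\ell\le(1-\e)\kappa .$$
\end{theorem}

Both theorems are easy for dense graphs. For sparse graphs they follow from a single statement, for which we need one more notion. From now on we write
$$p=d/n,\qquad \rho=\lambda/d,\qquad L=\log(1/\rho).$$

\begin{defin}
Let $S$ be a set of vertices and let $y\in S$. A \emph{private neighbor} of $y$ with respect to $S$ is a vertex outside $S$ whose only neighbor in $S$ is $y$.
\end{defin}

\begin{theorem}\label{main}
Let $\Delta\ge2$ and $0<\e<1/2$. Let $G$ be an $(n,d,\lambda)$-graph, where $\rho$ is sufficiently small in terms of $\Delta$ and $\e$, and $p\le\rho^{\e/10}$. Let $T$ be a tree of maximum degree at most $\Delta$ on at most $(1-\e)L/p$ vertices, and let $X_0\subseteq V(T)$ satisfy $|X_0|\le1/(pL)$. Then $G$ contains an induced copy of $T$ in which all but at most $\rho^{\e/2}/p$ vertices of $X_0$ have at least $\lambda\rho^{-\e/2}$ private neighbors with respect to the copy.
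\end{theorem}

Section 2 deals with dense graphs, and Section 3 derives Theorems \ref{forests} and \ref{cycles} from Theorem \ref{main}. In Section 4 we explain the embedding scheme, which is modeled on that of \cite{AKS}, and prove the lemmas it requires. Theorem \ref{main} is proved in Section 5, and Section 6 lists some open problems.

Logarithms are natural unless a base is shown. We write $N(v)$ for the neighborhood of $v$, $N[v]=N(v)\cup\{v\}$, and similarly for sets. The number of vertices of a graph $F$ is $|F|$. Asymptotic notation refers to $\rho\to0$ with $\Delta$ and $\e$ fixed, and $\rho$ is always assumed to be small enough.

\section{Embedding in dense graphs}
We use two standard properties of an $(n,d,\lambda)$-graph $G=(V,E)$ (see \cite[Section 9.2]{AS}). For all $B,B'\subseteq V$,
\begin{equation}\label{var}
\sum_{v\in V}\big(|N(v)\cap B|-p|B|\big)^2\le\lambda^2|B|
\end{equation}
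and
\begin{equation}\label{mix}
\big|e(B,B')-p|B||B'|\big|\le\lambda\sqrt{|B||B'|},
\end{equation}
where $e(B,B')$ counts the adjacent pairs in $B\times B'$. Also $nd=\sum_i\lambda_i^2\le d^2+n\lambda^2$. So if $p\le1-\e$, then $\lambda^2\ge\e d$, that is, $\lambda\ge\e/\rho$. In particular $\lambda$ and $d$ are large. By (\ref{var}) and the triangle inequality,
\begin{equation}\label{closed}
\sum_{v\in V}\big(|N[v]\cap B|-p|B|\big)^2\le(\lambda+1)^2|B|\le4\lambda^2|B| .
\end{equation}

When $p$ is not too small, the usual greedy embedding is enough.

\begin{propos}\label{dense}
Suppose that $\rho^{\e/10}\le p\le1-\e$. Let $F$ be a graph on $k\le(1-\e)\kappa$ vertices, ordered so that each vertex has at most two earlier neighbors. Then $F$ is an induced subgraph of $G$.
\end{propos}

\begin{proof}
Note that $k\le L/p$, and put $\gamma=\e p/(2k)$. We embed the vertices in order, keeping a candidate set $C_v$, initially $V$, for each $v$ not yet embedded. The next vertex $u$ is mapped to some $w\in C_u$ such that for every later $v$,
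$$|N(w)\cap C_v|\ge(p-\gamma)|C_v|\quad\mbox{and}\quad|N[w]\cap C_v|\le(p+\gamma)|C_v| .$$
Then $C_v$ is replaced by $C_v\cap N(w)$ if $uv\in E(F)$, and by $C_v\setminus N[w]$ otherwise. If every step is possible, the result is an induced copy of $F$.

Since $\gamma\le\min\{p,1-p\}/(2k)$, all candidate sets that arise have size at least
$$\Big(1-\frac1{2k}\Big)^kp^2(1-p)^kn\ge\frac12p^2\rho^{1-\e}n=\frac12p\lambda\rho^{-\e}\ge\lambda\rho^{-\e/2}.$$
By (\ref{var}) and (\ref{closed}), the number of vertices $w$ violating one of the requirements is at most
$$5k\gamma^{-2}\lambda\rho^{\e/2}=O(L^3p^{-5}\rho^{\e/2}\lambda)=O(L^3\lambda).$$
This is less than $|C_u|$, so every step is possible.
\end{proof}

\section{Embedding in sparse graphs}
Proposition \ref{dense} applies to forests and to cycles. We may thus assume that $p\le\rho^{\e/10}$, and use Theorem \ref{main} with $\e/2$ in place of $\e$. Recall that $\kappa\le L/p$.

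\begin{proof}[Proof of Theorem \ref{forests}]
Let $F$ be the forest and let $k=|F|$. Take a path on $\lceil\e k/4\rceil$ new vertices and join each component of $F$ to it by one edge, using each new vertex at most $\lceil4/\e\rceil$ times. The resulting tree contains $F$ as an induced subgraph. Its degrees are bounded in terms of $\Delta$ and $\e$, and it has at most $(1-\e/2)L/p$ vertices. Now apply Theorem \ref{main} with $X_0=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cycles}]
Let $h$ be the largest integer with $2^{h+1}\le1/(pL)$. Then $2h+4\le2\log_2(1/p)\le\ell$. Let $T$ consist of two complete binary trees of depth $h$ whose roots are joined by a path with $\ell-2h-3$ edges, and let $X_0$ be its set of leaves. As $|T|\le\ell+2^{h+2}\le(1-\e/2)L/p$, Theorem \ref{main} applies.

For $i=1,2$, let $B_i$ be the set of private neighbors of the leaves of the $i$-th binary tree. These sets are disjoint, and
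$$|B_i|\ge\Big(\frac1{4pL}-\frac{\rho^{\e/4}}p\Big)\lambda\rho^{-\e/4}>\frac\lambda p .$$
By (\ref{mix}) there is an edge $w_1w_2$ with $w_i\in B_i$. Let $y_i$ be the leaf adjacent to $w_i$. The tree path from $y_1$ to $y_2$, together with $w_1$ and $w_2$, forms an induced cycle of length $\ell$.
\end{proof}

\section{Plan of the embedding and main tools}
In \cite{AKS} the tree is cut into pieces and embedded in rounds, each of which uses a small part of the space that remains. Sets reserved in advance ensure that the roots of future pieces can be extended, and whatever a round takes but does not use is returned. We follow this scheme. The new difficulty is that a vertex of an induced tree uses up its whole neighborhood. The remaining space shrinks exponentially, and a vertex waiting for its children may lose all its available neighbors.

Our reservoir is a set $W$ of $O(1/p)$ vertices that induces a locally very sparse graph. In $G[W]$ an induced tree of order $\Omega(1/p)$ can be grown on demand, with no risk of failure. We cut $T$ into pieces of size about $L^2$ by removing $o(1/p)$ vertices, and all the removed vertices are mapped into $W$. We try to embed each piece at random outside $W$, leaving and re-entering $W$ through private neighbors and otherwise avoiding $N[W]$. If the attempt fails, the piece is embedded inside $W$.

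In an attempt, each vertex is drawn at random from a set offered to it. Offers made in the same round are disjoint, and they are released when the round ends. Disjointness allows us to bound the total effect of a round by (\ref{var}), however the offers depend on the past. Failures are then rare enough for the reservoir to absorb them all.

Reserving $O(1/p)$ vertices and avoiding their neighbors is a device from \cite{DGK}, and random vertex sampling was used to find induced cycles in \cite{DKMZ}. In Sections 4.3, 4.4 and 5 the graph $G$ satisfies the assumptions of Theorem \ref{main}.

\subsection{An induced Friedman--Pippenger theorem}
The following is a version of the theorem of Gir\~ao and Hurley \cite{GH}. The strategy of reserving children for endangered vertices is theirs, and goes back to \cite{ABCRSS}. We need an online statement, so we include a short proof. It also dispenses with their assumption on the maximum degree.

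\begin{lemma}\label{online}
Let $\Delta,t\ge1$ be integers. Let $H$ be a non-empty graph of minimum degree at least $2\Delta+30$ in which every set $Z$ of at most $(4\Delta+52)t$ vertices spans at most $6|Z|/5$ edges. Then, starting from a single root $x_0$, one can maintain an induced tree in $H$ under any sequence of at most $t-1$ requests, revealed one at a time, each asking for a new child of a vertex that has fewer than $\Delta$ children.
\end{lemma}

\begin{proof}
Given $C\subseteq V(H)$ and $v\notin C$, call a neighbor $w$ of $v$ \emph{unsafe} if some path of length at most three from $v$ to $C$ begins with the edge $vw$. Call $v$ \emph{threatened} if it has at least $25$ unsafe neighbors. Start with $C=\emptyset$. Whenever a vertex joins the tree we put it in $C$, and then add threatened vertices to $C$ one by one until there are none.

We claim that while the tree has at most $a\le t$ vertices, fewer than $a$ threatened vertices are added. Otherwise stop when the $a$-th is added. Let $F$ consist of the vertices of $C$ and, for each of these $a$ vertices, $25$ paths with distinct first edges showing that it was threatened. Then $|F|\le52a$. In $F$, these $a$ vertices have degree at least $25$, the vertices outside $C$ have degree at least two, and at most $a$ vertices remain. So $2e(F)-2|F|\ge23a-2a>2|F|/5$, a contradiction. In particular $|C|<2t$ throughout, and $C=\{x_0\}$ before the first request.

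Next, suppose that $|Y|\le2t$ and that each $v\in Y$ has a list of $2\Delta+6$ of its neighbors. We claim that one can choose disjoint sets $K(v)$ of size $\Delta$ from these lists so that every edge inside their union joins some $v$ to a member of $K(v)$. Assume $Y\ne\emptyset$, and let $Z$ be the union of $Y$ and the lists. Then $|Z|\le(2\Delta+7)|Y|$, and $H[Z]$ has no isolated vertices. If every list had fewer than $\Delta$ vertices of degree one in $H[Z]$, we would get
$$2e(H[Z])-2|Z|\ge(2\Delta+4)|Y|-\Delta|Y|>|Z|/2,$$
which is impossible. So the list of some $v$ contains $\Delta$ vertices whose only neighbor in $Z$ is $v$. These lie in no other list. Take them as $K(v)$ and apply induction to $Y\setminus\{v\}$.

We now maintain disjoint sets $K(v)\subseteq N(v)\setminus\{x_0\}$ of size $\Delta$, for $v\in C$, such that every edge inside $Q=\{x_0\}\cup\bigcup_{v\in C}K(v)$ joins some $v\in C$ to a member of $K(v)$. For $C=\{x_0\}$ the previous paragraph gives this. Suppose that a request enlarges $C$ to $C'$. A vertex $v\in C'\setminus C$ is not threatened with respect to $C$, so it has at least $2\Delta+6$ neighbors that are not unsafe with respect to $C$. Since $Q\subseteq N[C]$, such a neighbor is not in $Q$ and is adjacent to no vertex of $Q\setminus\{v\}$. Use these neighbors as lists for $Y=C'\setminus C$. The resulting sets $K(v)$ preserve the required property.

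A request at $v$ is answered by a member of $K(v)$ that is not yet a child of $v$. This vertex is new, since the sets $K(v)$ are disjoint and avoid $x_0$. The tree lies in $Q$, so an edge between two of its vertices joins some $v$ to some $w\in K(v)$, and then $v$ is the parent of $w$. Thus the tree is induced.
\end{proof}

\subsection{Cutting the tree}
\begin{lemma}\label{cut}
Let $T$ be a rooted tree, $X_0\subseteq V(T)$ and $\Lambda\ge1$. There is a set $X$, containing $X_0$ and the root, with $|X|\le2(|X_0|+1+|T|/\Lambda)$, such that every component of $T-X$ has at most $\Lambda$ vertices and every vertex outside $X$ has at most one neighbor in $X$.
\end{lemma}

\begin{proof}
While more than $\Lambda$ vertices remain, choose a deepest vertex whose remaining subtree has more than $\Lambda$ vertices, put it in $X$, and discard that subtree. This happens at most $|T|/\Lambda$ times. Add $X_0$ and the root to $X$. Finally, as long as some vertex outside $X$ has two neighbors in $X$, add it. Each such addition reduces the number of components of $T[X]$, so this stage at most doubles $|X|$.
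\end{proof}

\subsection{Finding the reservoir}
Call a non-empty set $Y$ of vertices of a graph a \emph{cluster} if it induces a connected subgraph and $N(Y)\setminus Y$ spans a matching with $\lceil|Y|/20\rceil$ edges. Clusters are convenient because (\ref{mix}) bounds the number of edges inside $N(Y)$.

\begin{propos}\label{ears}
Every graph $H$ with more than $6|H|/5$ edges contains a cluster.
\end{propos}

\begin{proof}
For a connected graph $F$ let $\beta(F)=e(F)-|F|+1$. Some component of $H$ satisfies $\beta(F)>(|F|-1)/10$. Let $F$ be a minimal connected subgraph with this property, and put $\beta=\beta(F)$. Its minimum degree is at least two. If $F$ is a cycle, then $|F|\le10$, and deleting two adjacent vertices leaves a cluster.

Otherwise $\beta\ge2$, and $F$ is a subdivision of a multigraph, possibly with loops, of minimum degree at least three. This multigraph has at most $2(\beta-1)$ vertices and $3(\beta-1)$ edges. Call the subdivided edges \emph{threads}, and call a thread \emph{long} if it has at least two internal vertices. Let $F'$ consist of the branch vertices and the threads that are not long. Then $|F'|\le5(\beta-1)$. Deleting an edge on a cycle of $F$ shows, by minimality, that $|F|>10(\beta-1)$, and so $F'\ne F$.

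By minimality applied to the components of $F'$, a maximal spanning forest of $F'$ omits at most $|F'|/10<\beta/2$ of its edges. Extend this forest to a spanning tree of $F$. The tree omits $\beta$ edges of $F$, at most one from each thread. Hence more than $\beta/2$ long threads contain an omitted edge. Delete two adjacent internal vertices from each of them, and let $Y$ be the set of remaining vertices of $F$. The branch vertices are still connected through the threads contained in the spanning tree, and every other vertex of $Y$ is connected to a branch vertex along its thread. So $F[Y]$ is connected. The deleted pairs form a matching in $N(Y)\setminus Y$ with more than $\beta/2>|Y|/20$ edges.
\end{proof}

\begin{lemma}\label{reservoir}
There are a constant $c=c(\Delta)>0$ and a non-empty set $W\subseteq V$ such that:
\begin{enumerate}
\item $G[W]$ has minimum degree at least $2\Delta+32$;
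\item every $Z\subseteq W$ with $|Z|\le c/p$ spans at most $6|Z|/5$ edges;
\item every $y\in W$ has at least $cd$ private neighbors with respect to $W$;
\item $|V\setminus N[W]|\ge cn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=8\Delta+200$ and $q=D/d$. Choose $0<c\le e^{-2D}$ with $(120D^2c)^{1/20}\le1/(400D)$. Let $W_0$ contain each vertex independently with probability $q$. Then $\E|W_0|=D/p$ and $\E\,e(G[W_0])=D^2/(2p)$.

We first count the clusters of $G[W_0]$ of size $a\le c/p$. There are at most $4^a$ unlabeled rooted trees of order $a$, so $G$ has at most $4^and^{a-1}$ connected sets $Y$ of size $a$. For each of them $|N(Y)|\le ad$, and by (\ref{mix}) the set $N(Y)$ spans at most $ad^2(pa+\rho)\le2cad^2$ edges. With $j=\lceil a/20\rceil$, the probability that $Y$ is a cluster of $G[W_0]$ is therefore at most
$$q^a\,\frac{(2cad^2q^2)^j}{j!}\le q^a(120D^2c)^j\le\Big(\frac1{400d}\Big)^a .$$
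So the expected number of vertices in clusters of size at most $c/p$ is at most $p^{-1}\sum_{a\ge1}a100^{-a}\le1/p$.

Next, fix $B\subseteq V$ with $|B|\ge d$, and let $\zeta_B=|B\setminus N[W_0]|$. We have $\E\zeta_B=(1-q)^{d+1}|B|=(1+o(1))e^{-D}|B|$. If $|N[v]\cap N[v']|=m$, then both $v$ and $v'$ lie outside $N[W_0]$ with probability $(1-q)^{2d+2-m}=(1-q)^{2d+2}(1+O(m/d))$. By (\ref{closed}),
$$\sum_{v,v'\in B}|N[v]\cap N[v']|=\sum_{u\in V}|N[u]\cap B|^2\le2np^2|B|^2+8\lambda^2|B|\le(2p+8\rho^2)\,d|B|^2 .$$
Thus $\zeta_B$ has variance $o(|B|^2)$, and $\zeta_B\ge c|B|$ with probability $1-o(1)$. Call a vertex $y$ \emph{deficient} if fewer than $cd$ of its neighbors lie outside $N[W_0\setminus\{y\}]$. Taking $B=N(y)$ shows that this event has probability $o(1)$. It is independent of the event $y\in W_0$, so the expected number of deficient vertices in $W_0$ is $o(1/p)$.

Now form $W_1\subseteq W_0$ in three steps. First delete the vertices of degree more than $2D$ in $G[W_0]$. Given that an edge lies in $W_0$, it is lost with probability at most $2/D\le1/100$, by Chebyshev's inequality. Then delete the deficient vertices and the vertices in clusters of $G[W_0]$ of size at most $c/p$. In expectation this loses at most $(2D+o(1))/p$ further edges. Finally, if $\zeta_V<cn$, delete everything. This loses at most $D|W_0|$ edges on an event of probability $o(1)$, hence $o(1/p)$ edges in expectation by the Cauchy--Schwarz inequality. Altogether
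$$\E\,e(G[W_1])>\frac{D^2}{4p}=\frac D4\,\E|W_0| .$$
Fix an outcome with $e(G[W_1])>D|W_1|/4$. Then $G[W_1]$ has a non-empty induced subgraph $G[W]$ of minimum degree at least $D/4$. Property 2 follows from Proposition \ref{ears}, and the other properties hold by construction.
\end{proof}

\subsection{Drawing from disjoint offers}
Let $c$ be as in Lemma \ref{reservoir}, and put
$$\eta=\e/10,\qquad r=\lceil\lambda\rho^{-\e/4}\rceil,\qquad b=\lambda\rho^{-\e/2},$$
so that $\lambda^2/(rb)\le\rho^{3\e/4}$. Consider any process with $s\le(1-0.9\e)L/\eta$ rounds, each consisting of at most $\eta/p$ draws. In a draw, a vertex is chosen uniformly at random from a set of $r$ vertices, called its \emph{offer}. The offers and the number of draws may depend arbitrarily on the past, but offers in the same round must be disjoint. A vertex is \emph{blocked} once it lies in $N[w]$ for some drawn vertex $w$.

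\begin{lemma}\label{draw}
Fix in advance a family of disjoint sets, called \emph{cells}, each with at least $cd$ vertices. Call a cell \emph{damaged} if fewer than $b$ of its vertices are unblocked at the end of the process. The expected number of damaged cells is $O(L\rho^{3\e/4}/p)$.
\end{lemma}

\begin{proof}
Call a cell \emph{healthy} as long as each completed round has blocked at most an $(\eta+\eta^2)$-fraction of its previously unblocked vertices. After any number of rounds, a healthy cell has at least
$$cd(1-\eta-\eta^2)^s\ge cd\,e^{-(1+3\eta)\eta s}\ge cd\rho^{1-0.6\e}\ge b$$
unblocked vertices. It thus suffices to show that in each round the expected number of cells that cease to be healthy is $O(\rho^{3\e/4}/p)$.

Condition on the earlier rounds, and let $B_1,\dots,B_m$ be the unblocked parts of the healthy cells. Here $m\le1/(cp)$. Define
$$g_j(w)=\frac{|N[w]\cap B_j|}{|B_j|}-p .$$
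Let $w_1,w_2,\dots$ be the vertices drawn in this round, let $S_1,S_2,\dots$ be their offers, and put $S=\bigcup_iS_i$. The fraction of $B_j$ that becomes blocked is at most $\eta+\sum_ig_j(w_i)=\eta+M_j+A_j$, where
$$M_j=\sum_i\Big(g_j(w_i)-\frac1r\sum_{w\in S_i}g_j(w)\Big),\qquad A_j=\frac1r\sum_{w\in S}g_j(w).$$
The terms of $M_j$ are martingale differences. Since the offers are disjoint, (\ref{closed}) gives
$$\E M_j^2\le\frac1r\,\E\sum_{w\in S}g_j(w)^2\le\frac1r\sum_{w\in V}g_j(w)^2\le\frac{4\lambda^2}{rb}.$$
By double counting,
$$A_j=\frac1{r|B_j|}\sum_{v\in B_j}\big(|N[v]\cap S|-p|S|\big).$$
The sets $B_j$ are disjoint and $|S|\le r/p$. So the Cauchy--Schwarz inequality and (\ref{closed}) give, for every outcome,
$$\sum_jA_j^2\le\frac1{r^2b}\sum_{v\in V}\big(|N[v]\cap S|-p|S|\big)^2\le\frac{4\lambda^2}{prb}.$$
Hence $\E\sum_j(M_j+A_j)^2=O(\rho^{3\e/4}/p)$. A cell that ceases to be healthy has $M_j+A_j>\eta^2$, and the lemma follows.
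\end{proof}

\section{Proof of Theorem \ref{main}}
Take $W$ and $c$ from Lemma \ref{reservoir}. Let $R_y$ be the set of private neighbors of $y\in W$ with respect to $W$, and let $U=V\setminus N[W]$. Split $U$ into $\Omega(1/p)$ sets of size at least $cd$. These sets and the sets $R_y$ are pairwise disjoint, and they will be the cells in Lemma \ref{draw}.

Root $T$ arbitrarily and apply Lemma \ref{cut} with $\Lambda=\lceil L^2\rceil$. This gives a set $X$ of size $O(1/(pL))$. The components of $T-X$ are the \emph{pieces}. The top vertex of a piece has its parent in $X$, and so has no child in $X$. A vertex of a piece that has a child in $X$ is an \emph{exit}; it has exactly one such child. Order the pieces by the depth of their top vertices, and divide this sequence greedily into rounds with at most $\eta/p$ vertices each. As $\Lambda=o(1/p)$, the number $s$ of rounds is at most $(1-0.9\e)L/\eta$.

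List the exits piece by piece and give them \emph{types} $1,\dots,\Lambda$ cyclically. Then exits in the same piece have different types, and each type occurs at most $|X|/\Lambda+1=o(1/(p\Lambda))$ times. The other vertices of the pieces, apart from the top vertices, have type $0$.

Lemma \ref{online} applies to $G[W]$ with $\Delta+1$ in place of $\Delta$ and with $t=\lfloor c/((4\Delta+56)p)\rfloor$. Call the induced tree that it maintains the \emph{reservoir tree}. We first grow a path on $\lfloor t/2\rfloor$ vertices downwards from its root, and call every second vertex of this path a \emph{port}. The ports are pairwise non-adjacent, and each can receive $\Delta$ more children. Map the root of $T$ to one port, and divide the other ports into groups numbered $1,\dots,\Lambda$, each of size $\Omega(1/(p\Lambda))$.

\medskip\noindent
{\bf The procedure.} All vertices of $X$ will be mapped into the reservoir tree. Whenever one of them is embedded, we at once embed its children in $X$ by requests to Lemma \ref{online}, and continue recursively. In this way the parent of the top vertex of a piece is always embedded before that piece is reached.

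A vertex of $G$ is \emph{free} if it is not blocked and does not belong to an offer made in the current round. Let $F_0$ be the current set of free vertices of $U$. For $1\le j\le\Lambda$, let $F_j$ be the current set of free vertices in the sets $R_z$, where $z$ runs over the ports of group $j$ that are not yet images of vertices of $T$. During a round, each $F_j$ can only shrink.

We attempt to embed the next piece as follows. Let $y\in W$ be the image of the parent of its top vertex. The attempt fails if
\begin{itemize}
\item[(a)] $R_y$ has fewer than $r$ free vertices.
\end{itemize}
Otherwise we offer $r$ free vertices of $R_y$ to the top vertex. We then go through the vertices $v$ of the piece in a fixed order, parents before children, and draw the image $w$ of $v$ from its offer. The attempt fails, and stops, if
\begin{itemize}
\item[(b)] $w$ is adjacent to the image of an earlier vertex of the piece other than the parent of $v$, or
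\item[(c)] $w$ has fewer than $\Delta r$ neighbors in one of $F_0,\dots,F_\Lambda$.
\end{itemize}
If neither occurs, we give the children of $v$ in the piece disjoint offers, a child of type $j$ receiving $r$ vertices of $N(w)\cap F_j$. Both here and in (c), the sets $F_j$ are taken as they were just before $w$ was drawn.

If the attempt succeeds, each exit is mapped into $R_z$ for some unused port $z$, and we map its child in $X$ to $z$. These ports are distinct, as they come from different groups. If the attempt fails, we embed the whole piece and its children in $X$ by requests to Lemma \ref{online}, starting from $y$. Vertices drawn in a failed attempt still count as drawn. We halt if the reservoir tree is ever required to have more than $t$ vertices.

Every vertex of $T$ receives at most one offer, and the offers in a round are disjoint. So the draws form a process as in Section 4.4, whether or not we halt.

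\medskip\noindent
{\bf The copy is induced.} Suppose that we do not halt. The images in $W$ are distinct, and since the reservoir tree is induced, they span exactly the required edges. An image outside $W$ lies in $U$ or in some $R_y$. It therefore has no neighbor in $W$, except for the required one when it is the image of a top vertex or an exit. An offer contains no vertex blocked by a draw for an earlier piece, so images outside $W$ of vertices in different pieces are distinct and non-adjacent. Within a successful piece the images are distinct because the offers are disjoint, and (b) excludes unwanted edges. We thus obtain an induced copy of $T$.

Moreover, if $y$ is the image of a vertex of $X_0$, then every unblocked vertex of $R_y$ is a private neighbor of $y$ with respect to the copy. Let $\mathcal D$ be the event that at most $\rho^{\e/2}/p$ cells are damaged. By Lemma \ref{draw} and Markov's inequality, $\mathcal D$ has probability $1-o(1)$. It remains to show that with probability $1-o(1)$ we do not halt.

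\medskip\noindent
{\bf Counting failures.} If (a) occurs and $R_y$ is not damaged, then at least $b-r\ge b/2$ vertices of $R_y$ lie in offers of the current round. These offers cover at most $r/p$ vertices, so there are at most $2r/(pb)$ such vertices $y$ in each round. Each $y$ is used to start at most $\Delta$ attempts. Hence, on $\mathcal D$, the number of failures of kind (a) is at most
$$\Delta\Big(\frac{\rho^{\e/2}}p+\frac{2sr}{pb}\Big)=O(L\rho^{\e/4}/p).$$

Suppose that (b) occurs at $v$ because of an earlier vertex $v'$. The offer of $v$ was free just before the draw for the parent of $v$, so $v'$ comes after that parent in the order. Thus the offers of both $v'$ and $v$ are known before the draw for $v'$. By (\ref{mix}), the probability that both draws take place and give adjacent vertices is at most $p+\lambda/r$. The expected number of failures of kind (b) is therefore at most
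$$|T|\Lambda(p+\lambda/r)=O(L^3\rho^{\e/10}/p).$$

For (c), put $f=b/(pL^3)$. Each $F_j$ is at all times the free part of a union of $\Omega(1/(p\Lambda))$ cells. So on $\mathcal D$ we always have
$$|F_j|\ge\Big(\Omega\Big(\frac1{p\Lambda}\Big)-\frac{\rho^{\e/2}}p\Big)b-\frac rp\ge f .$$
It is thus enough to bound, without conditioning on $\mathcal D$, the number of failures caused by a set $F_j$ of size at least $f$. Fix a round and an index $j$. Call a vertex \emph{poor} if it has fewer than $\Delta r$ neighbors in $F_j$. The set of poor vertices only grows during the round. While $|F_j|\ge f$ we have $\Delta r\le p|F_j|/2$, and (\ref{var}) shows that there are at most $4\lambda^2/(p^2f)$ poor vertices.

The conditional probability that a draw gives a poor vertex is $1/r$ times the number of poor vertices in its offer. The offers are disjoint. So in every outcome, the sum of these conditional probabilities over the draws made while $|F_j|\ge f$ is at most
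$$\frac{4\lambda^2}{p^2fr}\le\frac{4L^3\rho^{3\e/4}}p .$$
Summing over the $s$ rounds and the $\Lambda+1$ indices, the expected number of these failures is $O(L^6\rho^{3\e/4}/p)$.

By Markov's inequality, with probability $1-o(1)$ the event $\mathcal D$ holds and there are at most $\rho^{\e/20}/p$ failures in all. In that case the total number of vertices ever required in the reservoir tree is at most
$$\frac t2+|X|+\frac{\Lambda\rho^{\e/20}}p=\frac t2+o(1/p)<t .$$
So the procedure does not halt, and the theorem is proved. \hfill$\Box$

\section{Concluding remarks}
\begin{itemize}
\item The best constant in front of $\kappa$ in Theorem \ref{forests} lies between $1$ and $4$, and we do not know its value. Our embedding stops when the unblocked vertices have density $(\lambda/d)^{1-o(1)}$. Below density $\lambda/d$, the estimate (\ref{mix}) no longer guarantees a single edge among them, so a constant larger than $1$ seems to require a different approach.

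\item The set $V\setminus N[W]$ given by Lemma \ref{reservoir} is only guaranteed to have density exponentially small in $\Delta$. Our proof therefore needs $d/\lambda$ to be at least exponential in $\Delta$. It would be interesting to decide whether a polynomial dependence suffices in Theorem \ref{forests}, as it does for the non-induced problem in \cite{AKS}.

\item By \cite{Fr} and Theorem \ref{forests}, for fixed $d\ge d_0(\Delta,\e)$ a random $d$-regular graph contains, with probability tending to one, induced copies of all forests of maximum degree at most $\Delta$ on $(1/2-\e)\frac nd\log d$ vertices. In view of \cite{DGK}, it is natural to expect that $1/2$ can be replaced by $2$ in this model.
\end{itemize}

\end{document}
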